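\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathsf{E}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Rv}{\mathbf{R}}
\newcommand{\Cr}{\mathscr{C}}
\newcommand{\Or}{\mathscr{O}}
\newcommand{\POL}{P_{\mathrm{OL}}}
\newcommand{\half}{\tfrac12}
\newcommand{\nil}{\varnothing}
\begin{document}

\title{Three-Receiver Gaussian Broadcast with Feedback:\\ The Ozarow--Leung Bound Is Tight at High Power\\ but Is Not the Capacity Region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The capacity region of the $k$-receiver Gaussian broadcast channel with feedback and independent unit-variance noises is compared with the Ozarow--Leung outer bound. A nonlinear code is presented that supports any rate vector with a power exceeding the bound by a fraction that is exponentially small in the third smallest rate. For three receivers, this determines the entire capacity region to within a gap that vanishes as the power grows. A new outer bound is then proved, which is strictly stronger than the Ozarow--Leung bound when three receivers have equal small rates. It follows that the Ozarow--Leung region is not the capacity region for three receivers at low power, nor for four or more receivers at any power. For four or more receivers, the gap does not vanish at high power. The converse rests on an auxiliary observation of the part of the input that one receiver can predict.
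\end{abstract}

\section{Introduction}

Suppose that one sender has independent messages for $k$ receivers, that each receiver hears the input in its own additive white Gaussian noise (AWGN), and that all outputs are returned to the sender. Ardestanizadeh, Minero, and Franceschetti~\cite{AMF} used linear quadratic Gaussian (LQG) control to design a code for this broadcast channel (BC). With independent unit-variance noises and equal rates, their code has sum rate $\half\log(1+P\phi)$, where the power gain $\phi$ tends to $k$ as the power $P$ grows. Thus, at one point of the capacity region, feedback asymptotically gives the gain of $k$ co-located antennas.

The standard benchmark for the rest of the region is the bound of Ozarow and Leung (OL)~\cite{OL}, extended to $k$ receivers by Kramer~\cite{Kramer}. It lists the receivers in some order and gives each one the outputs of its predecessors. In this paper we ask whether this bound describes the capacity region for $k\ge3$, either exactly or as $P\to\infty$.

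First, we construct a code for arbitrary rate vectors. Its power meets the OL bound up to a factor $1+O(e^{-R/7})$, where $R$ is the third smallest rate (Theorem~\ref{thm:ach}). The two smallest rates are unrestricted, and the rates may be equal or unequal. For $k=3$, the third smallest rate is the largest one. The asymptotic optimality of the LQG code at the symmetric point is thereby extended to the entire capacity region.

Next, we show that the OL bound cannot be met when three rates are equal and small (Theorem~\ref{thm:conv}). In particular, it is not the capacity region for any $k\ge3$. The two theorems together settle the high-power question: the distance between the capacity region and the OL region tends to zero for $k=3$, and stays bounded away from zero for every $k\ge4$ (Corollary~\ref{cor:main}). We do not obtain the exact capacity region, and the improvement over the OL bound, although explicit, is numerically very small.

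We close with related work and the origin of our tools. Linear codes for this channel appear in~\cite{OL,Kramer,Elia,AMF}. Belhadj Amor, Steinberg, and Wigger~\cite{BSW} showed that the LQG code has the best sum rate among linear-feedback codes. Gastpar, Lapidoth, Steinberg, and Wigger~\cite{GLSW} found the high-power sum capacity of two receivers with arbitrarily correlated noises. Our code combines the Schalkwijk--Kailath (SK) recursion~\cite{SK}, dirty paper coding~\cite{Costa,ESZ}, and compress-and-forward~\cite{CEG}. Descriptions of past outputs were previously used for broadcast with feedback in~\cite{SW,WW}. In the converse, the use of an auxiliary receiver follows Gohari and Nair~\cite{GN}, and the way we choose its signal-to-noise ratio is the pinning argument of~\cite{Montanari,Eldan,EM}. The obstruction we find resembles the one in Cover's relay problem~\cite{WBO}, where a finite-rate description cannot replace an antenna, but the proof is different because the input here depends on the noise.

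Section~\ref{sec:def} gives the model and the OL bound. Section~\ref{sec:p2p} collects two point-to-point building blocks, which Section~\ref{sec:code} assembles into the code. Section~\ref{sec:conv} proves the new outer bound, and Section~\ref{sec:comp} compares the regions. Section~\ref{sec:con} concludes.

\section{Definitions}\label{sec:def}

Throughout, $k\ge3$ and logarithms are natural. At time $i$, receiver $j$ observes
\[
Y_{ji}=X_i+Z_{ji},\qquad j=1,\ldots,k,
\]
where the $Z_{ji}$ are independent standard Gaussian variables, independent of the messages.

\begin{defn}
A code of length $n$ and rate vector $\Rv=(R_1,\ldots,R_k)$ has independent uniform messages $M_j\in\{1,\ldots,\lceil e^{nR_j}\rceil\}$, an encoder that forms $X_i$ from the messages and all outputs before time $i$, and decoders that estimate $M_j$ from $Y_j^n$. The vector $\Rv$ is achievable with power $P$ if there is a sequence of codes whose error probability vanishes and for which $\limsup_n\frac1n\sum_i\E X_i^2\le P$. The capacity region $\Cr(P)$ is the closure of the set of such vectors, and
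\[
P^*(\Rv)=\inf\{P:\Rv\in\Cr(P)\}.
\]
\end{defn}

To prove achievability, we may use randomness shared by all terminals, and it suffices that the energy be at most $n(P+o(1))$ with probability tending to one. Indeed, the sender can fall silent before exceeding this energy, and the shared randomness can then be fixed.

Let $w_j=1/(j(j+1))$ for $j<k$ and $w_k=1/k$, so that $\sum_{i\ge j}w_i=1/j$.

\begin{defn}
With the rates sorted as $R_1\ge\cdots\ge R_k$, define $\POL(\Rv)$ by
\begin{equation}\label{eq:OL}
1+\POL(\Rv)=\sum_{j=1}^k w_j\,e^{2(R_1+\cdots+R_j)}.
\end{equation}
The OL region is $\Or(P)=\{\Rv\ge0:\POL(\Rv)\le P\}$.
\end{defn}

\begin{lem}[\cite{OL,Kramer,ElGamal}]\label{lem:OL}
For every $\Rv$, we have $P^*(\Rv)\ge\POL(\Rv)$.
\end{lem}

Each ordering of the receivers gives a bound of the form~\eqref{eq:OL}, and the sorted order gives the strongest. The proof is recalled in Appendix~\ref{app:OL}.

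\section{Building Blocks: Point-to-Point Channels}\label{sec:p2p}

In this section and the next, $|\cdot|$ denotes the Euclidean norm. We need a version of dirty paper coding that tolerates an arbitrary interference and a small arbitrary disturbance.

\begin{lem}\label{lem:dpc}
Let $Q,V>0$, $\tau\ge0$, and $0\le\rho<\half\log(1+Q/V)-\tau$. For each $n$ there is a random codebook that maps a message $J$ of rate $\rho$ and a vector $S\in\mathbb R^n$, both independent of the codebook, to a vector $U\in\mathbb R^n$ with the following properties.
\begin{enumerate}
\item Given any variables independent of the codebook, including $(J,S)$, the vector $U$ has a fixed rotation-invariant law. Moreover, $\E|U|^2=O(n)$ and $|U|^2/n\to Q$ in probability.
\item Suppose that $(N,N')$ depends on the codebook only through $U$, that $N$ is independent of $U$, and that $|N|^2\le n(V+o(1))$ and $|N'|\le\tau\sqrt{nV}$ with probability tending to one. Then $J$ can be decoded from $U+S+N+N'$ with vanishing error probability.
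\end{enumerate}
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:dpc}.
\end{IEEEproof}

The next lemma gives the price of delivering one index to all receivers.

\begin{lem}\label{lem:index}
Suppose that after its $n$ channel uses the sender may deliver to all receivers a common index of rate $R_0$, which can depend on the messages and all outputs. Suppose that $\Rv$ is then achievable with energy at most $n(P+o(1))$ with probability tending to one. Then
\[
1+P^*(\Rv)\le(1+P)e^{2R_0}.
\]
\end{lem}
\begin{IEEEproof}
Run the given code in many consecutive blocks. On each block, superimpose a codeword $U$ from Lemma~\ref{lem:dpc} that carries the index of the previous block. Use a fresh codebook with $S=0$, $\tau=0$, $V=1+P$, and $Q$ slightly larger than $(1+P)(e^{2R_0}-1)$. The sender removes $U$ from the feedback before passing it to the given encoder.

The input $X$ of the given code is therefore independent of $U$. Also $\langle X,Z_j\rangle=o(n)$ in probability, since it is a martingale with predictable quadratic variation $|X|^2$. Hence $|X+Z_j|^2\le n(1+P+o(1))$ with probability tending to one. Every receiver decodes the index, and then reconstructs and subtracts $U$. The total power is at most $P+Q+o(1)$. One extra block delivers the last index, with a rate loss that vanishes as the number of blocks grows.
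\end{IEEEproof}

\section{Shared-Antenna Code: High-Power Performance}\label{sec:code}

\begin{thm}\label{thm:ach}
For every $k\ge3$ there is a constant $C_k$ such that, whenever $R_1\ge\cdots\ge R_k\ge0$,
\[
1\le\frac{1+P^*(\Rv)}{1+\POL(\Rv)}\le1+C_k\,e^{-R_{k-2}/7}.
\]
\end{thm}

\begin{remark}
The code has two ingredients. The outputs of receivers $1,\ldots,k-2$ are quantized, added to message symbols, and broadcast. Each of these receivers recovers its own symbols, while all receivers gain a shared antenna whose interference is known to the sender in advance. An SK recursion then steers the sum of all $k$ outputs, so that a single index serves both of the last two receivers.
\end{remark}

\subsection{Code Design}

By monotonicity of $P^*$ and continuity of the upper bound, we may assume $R_k>0$. Set
\begin{gather*}
d=R_{k-2}/7,\qquad r=\min(R_k,d),\qquad r'=\min(R_{k-1},d),\\
\lambda=e^{-r},\qquad\Delta=e^{-d},\qquad L=\lfloor e^{6d}\rfloor,\qquad\tau=4\sqrt k\,\Delta,
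\end{gather*}
and
\begin{align*}
Q_3&=(e^{2r}-1)/k,\\
V_2&=Q_3+\tfrac1{k-1},& Q_2&=V_2(e^{2r'+4\tau}-1),\\
V_1&=Q_2+Q_3+\tfrac1{k-2},& Q_1&=V_1(e^{2d+4\tau}-1).
\end{align*}
We describe a code with a common index, as in Lemma~\ref{lem:index}. It runs over many blocks, each with times $t=0,\ldots,n-1$ and fresh codebooks. Fix $\epsilon\in(0,r)$ and let $K=\lfloor e^{n(r-\epsilon)}\rfloor$. Each block carries the following submessages:
\begin{itemize}
\item symbols $M_{jt}\in\{1,\ldots,L\}$ for each receiver $j\le k-2$;
\item a further submessage of rate $d$ for receiver $1$;
\item integers $\mu,\mu'\in\{0,\ldots,K-1\}$ for receivers $k-1$ and $k$, respectively;
\item a further submessage of rate $r'-r$ for receiver $k-1$.
\end{itemize}
No receiver is assigned more than its rate, since $\log L+d\le R_{k-2}$. The rest of every message is placed in the common index.

\emph{Shared antenna.} The common index also contains the integers
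\[
H_{jt}=M_{jt}+\lfloor Y_{jt}/\Delta\rfloor,\qquad j\le k-2.
\]
Receiver $j$ recovers $M_{jt}$ from $H_{jt}$ and its own output. In addition, every receiver can form
\[
\hat Y_t=\Delta\sum_{j\le k-2}H_{jt}=\sum_{j\le k-2}Y_{jt}+S_t-E_t,
\qquad S_t=\Delta\sum_{j\le k-2}M_{jt},
\]
where the rounding error satisfies $0\le E_t<(k-2)\Delta$. The sender knows $S$ before the block, and learns $E_t$ after time $t$.

\emph{Encoder.} The input is $X=U_1+U_2+U_3$, with the following three layers.
\begin{enumerate}
\item $U_1$ is the codeword of Lemma~\ref{lem:dpc}, with parameters $(Q_1,V_1,\tau)$ and interference $S/(k-2)$, for the submessage of rate $d$.
\item $U_2$ is the codeword with parameters $(Q_2,V_2,\tau)$ and interference $U_1+S/(k-1)$. It carries the submessage of rate $r'-r$ and an integer $J$ modulo $4K$ from the previous block, defined in~\eqref{eq:J} below. Its rate is at most $r'$.
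\item Let $\bar Z$ be the average of the $k$ noises and let $\tilde N=\bar Z-E/k$. Then
\[
U_{3t}=\theta_0\mathbf 1_{\{t=0\}}+(F\tilde N)_t,\qquad
(F\tilde N)_t=-(\lambda^{-2}-1)\sum_{s=1}^t\lambda^s\tilde N_{t-s},
\]
where
\[
\theta_0=\frac{\mu'-\mu}K-\sum_{t<n}\lambda^t\Big(U_{1t}+U_{2t}+\frac{S_t}k\Big).
\]
\end{enumerate}
The strictly causal filter $F$ has transfer function $(1-z/\lambda)/(1-\lambda z)-1$. Its operator norm is therefore at most $e^r+1\le2e^r$, and its squared coefficients sum to $e^{2r}-1$. The variable $\theta_0$ is known before the block and is bounded in probability.

At the end of the block, the sender computes
\begin{equation}\label{eq:J}
A=\frac1k\sum_{t<n}\lambda^tY_{k-1,t},\qquad J=4\mu+\lfloor4KA\rfloor\bmod4K.
\end{equation}

\subsection{Analysis}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:ach}]
The lower bound is Lemma~\ref{lem:OL}. For the upper bound we analyze the code above. Implied constants in $O(e^{cd})$ terms depend only on $k$.

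\emph{Decoding $U_1$ and $U_2$.} Receiver $1$ forms
\[
\frac{\hat Y}{k-2}=U_1+\frac S{k-2}+\Big[U_2+F\bar Z+\frac1{k-2}\sum_{i\le k-2}Z_i\Big]+N'.
\]
Each receiver $j\in\{k-1,k\}$ forms
\[
\frac{\hat Y+Y_j}{k-1}=U_2+\Big(U_1+\frac S{k-1}\Big)+\Big[F\bar Z+\frac1{k-1}\Big(Z_j+\sum_{i\le k-2}Z_i\Big)\Big]+N''.
\]
The bracketed noises are independent of $U_1$ and $U_2$, respectively. Since $F$ is strictly causal, their empirical powers converge in probability to $V_1$ and $V_2$.

The terms $N'$ and $N''$ collect $\theta_0$, $FE/k$, and the rounding error. With probability tending to one, each has norm at most $(3e^r\Delta+o(1))\sqrt n$. This is less than $\tau\sqrt{nV_1}$ and $\tau\sqrt{nV_2}$, because $V_1,V_2\ge e^{2r}/k$. Lemma~\ref{lem:dpc} therefore applies. Receiver $1$ decodes the message in $U_1$, and receivers $k-1$ and $k$ both decode the message in $U_2$.

\emph{Decoding $\mu$ and $\mu'$.} Receiver $k-1$ knows $A$, so it obtains $\mu$ from $J$. Receiver $k$ knows
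\[
A'=\frac1k\sum_{t<n}\lambda^t(\hat Y_t+Y_{kt}).
\]
We have $(\hat Y+Y_{k-1}+Y_k)/k=X+S/k+\tilde N$. Summing a geometric series gives
\[
A+A'=\frac{\mu'-\mu}K+\sum_{t<n}\lambda^t(\tilde N+F\tilde N)_t
=\frac{\mu'-\mu}K+\lambda^{n-1}\sum_{s<n}\lambda^{n-1-s}\tilde N_s.
\]
The last sum has bounded second moment, and $K\lambda^n\to0$. Hence $J+4KA'$ lies within $1+o(1)$ of $4\mu'$ modulo $4K$ with probability tending to one, and receiver $k$ obtains $\mu'$.

\emph{Power.} Let $Q=Q_1+Q_2+Q_3$. The empirical power of $U_1+U_2+F\bar Z$ tends to $Q$, and $|FE/k|\le2e^r\Delta\sqrt n\le\tau\sqrt{n(1+Q)}$. The code thus has power at most $P$, where $1+P=(1+\tau)^2(1+Q)$. From the definitions,
\[
V_2=w_ke^{2r}+w_{k-1},\qquad V_1=V_2e^{2r'+4\tau}+w_{k-2},\qquad 1+Q\le V_1e^{2d+4\tau}+1.
\]
Consequently,
\begin{equation}\label{eq:Pin}
1+P\le\big(1+O(e^{-d})\big)e^{2(d+r+r')}\big[w_k+w_{k-1}e^{-2r}+w_{k-2}e^{-2(r+r')}+e^{-2d}\big].
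\end{equation}

\emph{Rate of the index.} By~\eqref{eq:Pin}, $P=O(e^{6d})$. So, with probability tending to one, $\sum_t|\lfloor Y_{jt}/\Delta\rfloor|\le n\omega$ for some $\omega=O(e^{4d})$. The vector $H_j$ then lies within $\ell_1$ distance $n\omega$ of $\{1,\ldots,L\}^n$. For any $\vartheta>0$, weighting each integer by $e^{-\vartheta\cdot\mathrm{distance}}$ shows that there are at most $e^{n\vartheta\omega}(L+2/\vartheta)^n$ such integer vectors. With $\vartheta=e^{-5d}$, describing $H_j$ takes rate $\log L+O(e^{-d})$.

As $\epsilon\to0$ and the number of blocks grows, the rate of the whole index therefore becomes at most
\[
R_0=\sum_jR_j-(d+r+r')+O(e^{-d}).
\]
Lemma~\ref{lem:index} and~\eqref{eq:Pin} now give
\[
1+P^*(\Rv)\le\big(1+O(e^{-d})\big)e^{2\sum_jR_j}\big[w_k+w_{k-1}e^{-2r}+w_{k-2}e^{-2(r+r')}+e^{-2d}\big].
\]
Finally, $e^{-2r}\le e^{-2R_k}+e^{-2d}$ and $e^{-2(r+r')}\le e^{-2(R_k+R_{k-1})}+e^{-2d}$. Since $w_k=1/k$, the right side is at most $1+O(e^{-d})$ times the sum of the last three terms of~\eqref{eq:OL}.
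\end{IEEEproof}

\section{New Outer Bound: Three Receivers at Low Rate}\label{sec:conv}

For an integer $q\ge0$, let
\[
c_q=\frac1{q+1}+\frac1{q+2}+\frac1{q+3},\qquad g_q=\frac{10^{-5}}{(q+2)^3}.
\]

\begin{thm}\label{thm:conv}
Let $\Rv\in\Cr(P)$, and suppose that three receivers have rates at least $r>0$. Then
\begin{equation}\label{eq:conv0}
P\ge2r\,(c_0+g_0).
\end{equation}
If $q\ge1$ other receivers have total rate $R_0$, then
\begin{equation}\label{eq:convq}
\half\log(1+qP)\ge R_0+q\,r\,(c_q+g_q).
\end{equation}
\end{thm}

\begin{remark}
The terms in $c_q$ come from the OL argument, and the terms in $g_q$ are new. The idea is as follows. To meet the OL bound, receiver~2 must gain the full benefit of receiver~1's antenna. That benefit can only be forwarded through later inputs that receiver~1 can predict. This forces the present input to be correlated with the future of $Y_1$. Receiver~3 also hears the present input, so $Y_3$ helps to predict $Y_1$. But equality in the OL bound, with receivers 2 and 3 exchanged, forbids exactly this.
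\end{remark}

\subsection{Continuous-Time Formulation}

Relabel the three receivers as $1,2,3$. Collect the messages and outputs of the $q$ other receivers in $M_0$ and $Y_0$; these are empty when $q=0$. All remaining messages and noises are treated as private randomness of the encoder.

Realize the noises of a code of length $n$ as the unit increments of independent Brownian motions $B_j$. Put $X(t)=X_i$ for $i-1<t\le i$, and
\[
Y_j(t)=\int_0^tX(s)\,ds+B_j(t),\qquad0\le t\le n.
\]
From now on, $Y_j$ denotes this entire path, which determines the discrete outputs.

For processes on $[0,n]$, write $\langle f,g\rangle=\frac1n\E\int_0^nf\cdot g\,dt$ and $\|f\|^2=\langle f,f\rangle$. \emph{All entropies and mutual informations in this section are divided by $n$.} For a random variable $\Theta$ and a vector process $Y$, let $[\Theta;Y]$ be the filtration generated at time $t$ by $\Theta$ and by $Y$ up to time $t$. Let
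\[
\D(Y|\Theta)=\tfrac1n\E\,D(P_{Y|\Theta}\,\|\,\text{Wiener measure}).
\]
The chain rule for relative entropy gives
\begin{equation}\label{eq:chain}
\D(Y,Y'|\Theta)=\D(Y|\Theta)+\D(Y'|\Theta,Y),\qquad
\D(Y|\Theta,\Theta')=\D(Y|\Theta)+I(\Theta';Y|\Theta).
\end{equation}
We say that $Y$ has \emph{drift} $u$ in a filtration if $u$ is progressively measurable, $\|u\|<\infty$, and $Y-\int u\,dt$ is a Brownian motion in that filtration. We use three known facts.
\begin{itemize}
\item[(F1)] $\D(Y|\Theta)$ is finite if and only if $Y$ has a drift $u$ in $[\Theta;Y]$. In that case $\D(Y|\Theta)=\half\|u\|^2$; see~\cite{Follmer,Lehec} and~\cite[Ch.~7]{LS}.
\item[(F2)] If a process has drift $u$ in some filtration, then in any smaller filtration $(\mathcal G_t)$ to which it is adapted it has drift $\E[u(t)|\mathcal G_t]$. This is an orthogonal projection of $u$. This is the innovation theorem~\cite[Ch.~7]{LS}.
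\item[(F3)] Let $\|f\|<\infty$ and $\Omega_s(t)=\sqrt s\int_0^tf+B'(t)$, where $B'$ is a Brownian motion independent of $(f,\Theta)$. Then, by~\cite{GSV} applied conditionally on $\Theta$,
\[
I(f;\Omega_L|\Theta)=\half\int_0^L\big\|f-\E[f|\Theta,\Omega_s]\big\|^2\,ds.
\]
The conditional expectation here uses the whole path $\Omega_s$.
\end{itemize}

For $S,T\subseteq\{1,2,3\}$, let $x_{S|T}$ be the projection of $X$ on the filtration $[M_0,M_S;Y_0,Y_T]$, and let $p_{S|T}=\|x_{S|T}\|^2$. This quantity is nondecreasing in $S$ and in $T$. By (F1) and (F2),
\[
\D(Y_0,Y_T|M_0,M_S)=\half(q+|T|)\,p_{S|T}.
\]
Hence~\eqref{eq:chain} gives
\begin{align}
I(M_j;Y_0,Y_T|M_0,M_S)&=\half(q+|T|)\big(p_{S\cup j|T}-p_{S|T}\big),\label{eq:info}\\
\D(Y_j|M_0,M_S,Y_0,Y_T)&=\half p_{S|T}+\half(q+|T|+1)\big(p_{S|T\cup j}-p_{S|T}\big),\qquad j\notin T.\label{eq:add}
\end{align}

\subsection{Proof of the Outer Bound}

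The theorem rests on the following lemma.

\begin{lem}\label{lem:key}
Suppose that $H(M_j)=r$ and $H(M_j|M_0,Y_0,Y_j)\le\delta$ for $j=1,2,3$, where $\delta\le g_qr$. Then
\[
\|X\|^2-p_{\nil|\nil}\ge2(r-\delta)c_q+2g_qr.
\]
\end{lem}

\begin{IEEEproof}
Let $m=q+2$ and $G=\|X\|^2-p_{\nil|\nil}-2(r-\delta)c_q$. We must show that $G\ge2g_qr$.

\emph{Step 1: The slack in the OL argument.} Consider the chain
\[
p_{\nil|\nil}\le p_{\nil|1}\le p_{1|1}\le p_{1|12}\le p_{12|12}\le p_{12|123}\le p_{123|123}\le\|X\|^2.
\]
For $j\in T\setminus S$, the mutual information in~\eqref{eq:info} lies in $[r-\delta,r]$. The three steps of the chain that add a message therefore contribute at least $2(r-\delta)c_q$ in total. Every other step is thus at most $G$. The same holds with receivers 2 and 3 exchanged. In particular,
\[
\epsilon_2=p_{1|12}-p_{1|1},\qquad\epsilon_3=p_{1|13}-p_{1|1},\qquad\epsilon_4=p_{12|123}-p_{12|12}
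\]
are all at most $G$. Define
\[
u=x_{1|1},\qquad v=x_{12|12},\qquad\xi=v-u,\qquad f=u-x_{\nil|\nil}.
\]
The same chain gives
\begin{equation}\label{eq:sizes}
\|\xi\|^2\ge\frac{2(r-\delta)}m,\qquad\|f\|^2=p_{1|1}-p_{\nil|\nil}\le\frac{2r}{m-1}+G.
\end{equation}

\emph{Step 2: An auxiliary observation.} Let $\Theta=(M_0,M_1,Y_0)$, which includes the whole path $Y_0$. The process $f$ is a function of $(\Theta,Y_1)$. Define $\Omega_s$ as in (F3), with $B'$ independent of everything else, and fix $L>0$. Apply (F3) once with $\Theta$ and once with $(\Theta,M_2,Y_2)$, and subtract:
\begin{align*}
\half\int_0^L\big\|\E[f|\Theta,\Omega_s,M_2,Y_2]-\E[f|\Theta,\Omega_s]\big\|^2ds
&=I(M_2,Y_2;\Omega_L|\Theta)\\
&\le I(Y_2;Y_1|\Theta)+\delta.
\end{align*}
By~\eqref{eq:add}, $\D(Y_2|\Theta,Y_1)=\half p_{1|1}+\half m\epsilon_2$ and $\D(Y_2|\Theta)\ge\half p_{\nil|\nil}$. Hence $I(Y_2;Y_1|\Theta)\le\half\|f\|^2+\half m\epsilon_2$. We can therefore fix $s\in[0,L]$ such that, with $W=(\Theta,\Omega_s)$,
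\begin{equation}\label{eq:pin}
\eta^2:=\big\|\E[f|W,M_2,Y_2]-\E[f|W]\big\|^2\le\frac{\|f\|^2+m\epsilon_2+2\delta}L.
\end{equation}

\emph{Step 3: Drifts given $W$.} Conditioning on $\Omega_s$ increases any of the divergences below by at most $\half L\|f\|^2$. They are thus finite, and (F1) provides drifts. We name these as follows:
\[
\begin{array}{ll}
[W;Y_1]:&Y_1\text{ has drift }u+a;\\[2pt]
[W;Y_1,Y_3]:&(Y_1,Y_3)\text{ has drift }(u+a+\alpha_1,\ u+\alpha_3);\\[2pt]
[W,M_2;Y_1,Y_2]:&(Y_1,Y_2)\text{ has drift }(u+a+\beta_1,\ u+\beta_2);\\[2pt]
[W,M_2;Y_1,Y_2,Y_3]:&Y_3\text{ has drift }v+\zeta.
\end{array}
\]
By (F2), $\alpha_1$ and $\beta_1$ are orthogonal to $u+a$. Next, project each drift on the corresponding filtration without $\Omega_s$ and without the future of $Y_0$. This yields a projection of $X$, which we can project further on the filtration defining $u$ or $v$. It follows that $a$, $\alpha_3$, and $\beta_2$ are orthogonal to $u$, and that $\zeta$ is orthogonal to $v$.

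Given $(\Theta,Y_1)$, the path $\Omega_s$ is independent of all other messages and outputs. It can therefore be dropped from any conditioning that includes $(\Theta,Y_1)$. Put $\iota=I(M_2;Y_1,Y_2|W)\le r$. Combining (F1), \eqref{eq:chain}, and~\eqref{eq:add}, we obtain
\begin{align*}
p_{1|1}+\|a\|^2&=2\D(Y_1|\Theta)+2I(\Omega_s;Y_1|\Theta)\le p_{1|1}+q\|f\|^2+L\|f\|^2,\\
\|\alpha_1\|^2+p_{1|1}+\|\alpha_3\|^2&=2\D(Y_3|\Theta,Y_1)=p_{1|1}+m\epsilon_3,\\
\|\beta_1\|^2+p_{1|1}+\|\beta_2\|^2&=2\D(Y_2|\Theta,Y_1)+2\iota=p_{1|1}+m\epsilon_2+2\iota,\\
p_{12|12}+\|\zeta\|^2&\le2\D(Y_3|\Theta,M_2,Y_1,Y_2)=p_{12|12}+(m+1)\epsilon_4.
\end{align*}
In the last line, we dropped the nonnegative increase in the squared norms of the drifts of $Y_1$ and $Y_2$. Thus
\begin{equation}\label{eq:norms}
\|a\|^2\le(q+L)\|f\|^2,\qquad\|\alpha_3\|^2\le mG,\qquad\|\zeta\|^2\le(m+1)G,
\end{equation}
and
\begin{equation}\label{eq:beta}
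\|\beta_1\|^2\le mG+2\iota-\|\beta_2\|^2.
\end{equation}

\emph{Step 4: Receiver 2 decodes without $Y_1$.} Let $\Pi$ be the difference of the projections on $[W,M_2;Y_2]$ and on $[W;Y_2]$. It is itself an orthogonal projection. Since $W$ includes $(M_0,Y_0)$, the hypothesis of the lemma, (F1), and (F2) give
\[
\iota-\delta\le I(M_2;Y_2|W)=\half\|\Pi(u+\beta_2)\|^2.
\]
The process $x_{\nil|\nil}$ is determined by $W$, so $\Pi u=\Pi f$. Both filtrations lie between $\sigma(W)$ and $\sigma(W,M_2,Y_2)$, so $\|\Pi f\|\le\eta$. Hence $y=\sqrt{2(\iota-\delta)^+}$ satisfies $y\le\eta+\|\beta_2\|$, which implies $y^2-\|\beta_2\|^2\le2\eta y$. Substituting in~\eqref{eq:beta},
\begin{equation}\label{eq:beta1}
\|\beta_1\|^2\le mG+2\delta+2\eta\sqrt{2r}.
\end{equation}

\emph{Step 5: Two estimates of $\langle\xi,a\rangle$.} By (F2), the projection of $u+a+\beta_1$ on $[M_0,M_1,M_2;Y_0,Y_1,Y_2]$ is $v$. Both $u$ and $\xi$ are adapted to this filtration, so $\langle\xi,a+\beta_1\rangle=\|\xi\|^2$. Therefore
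\begin{equation}\label{eq:lower}
\langle\xi,a\rangle\ge\|\xi\|\big(\|\xi\|-\|\beta_1\|\big).
\end{equation}
On the other hand, $a$ is adapted to $[W;Y_1,Y_3]$, and the projection of $v+\zeta$ on this filtration is $u+\alpha_3$. Hence $\langle a,v+\zeta\rangle=\langle a,u+\alpha_3\rangle$, and
\begin{equation}\label{eq:upper}
\langle\xi,a\rangle=\langle a,\alpha_3-\zeta\rangle\le\|a\|\big(\|\alpha_3\|+\|\zeta\|\big).
\end{equation}

\emph{Step 6: The contradiction.} Suppose that $G<2g_qr=2\cdot10^{-5}r/m^3$, and take $L=1000m$. Recall that $m\ge2$. By~\eqref{eq:sizes},
\[
\|\xi\|^2\ge1.8\,r/m,\qquad\|f\|^2\le4.1\,r/m.
\]
By~\eqref{eq:pin}, $\eta^2\le5r/(mL)=r/(200m^2)$, so $2\eta\sqrt{2r}\le r/(5m)$. Then~\eqref{eq:beta1} gives $\|\beta_1\|^2\le r/(4m)\le\|\xi\|^2/4$. Thus~\eqref{eq:lower} yields
\[
\langle\xi,a\rangle\ge0.9\,r/m.
\]
By~\eqref{eq:norms}, $\|a\|^2\le1001\cdot4.1\,r\le65^2r$, and $\|\alpha_3\|+\|\zeta\|\le2.3\sqrt{mG}\le0.0104\sqrt r/m$. Thus~\eqref{eq:upper} yields
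\[
\langle\xi,a\rangle\le0.7\,r/m.
\]
The two bounds are incompatible.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:conv}]
It suffices to consider achievable vectors whose three rates equal $r$. By Fano's inequality, Lemma~\ref{lem:key} applies to any reliable sequence of codes, with $H(M_j)\to r$ and $\delta\to0$. Hence
\begin{equation}\label{eq:resid}
\|X\|^2-p_{\nil|\nil}\ge2r(c_q+g_q)-o(1).
\end{equation}
With $q=0$, this proves~\eqref{eq:conv0}.

Now let $q\ge1$. The unit increments of the sum of the coordinates of $Y_0$, divided by $\sqrt q$, have average second moment $1+q\|X\|^2$. Under Wiener measure they are independent standard Gaussians. Data processing and the Gaussian maximum entropy bound give
\[
\D(Y_0)\ge\half q\|X\|^2-\half\log(1+q\|X\|^2).
\]
Therefore
\[
R_0-o(1)\le I(M_0;Y_0)=\half q\,p_{\nil|\nil}-\D(Y_0)
\le\half\log(1+q\|X\|^2)-\half q\big(\|X\|^2-p_{\nil|\nil}\big).
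\]
Together with~\eqref{eq:resid}, this proves~\eqref{eq:convq}.
\end{IEEEproof}

\section{Comparison with the Ozarow--Leung Region}\label{sec:comp}

Let $\Gamma_k(P)$ be the largest $\ell_\infty$ distance from a point of $\Or(P)$ to $\Cr(P)$.

\begin{cor}\label{cor:main}
\begin{enumerate}
\item For $k=3$, we have $\Gamma_3(P)=O(P^{-1/42})$ as $P\to\infty$.
\item For $k=3$, we have $\Gamma_3(P)>0$ for all sufficiently small $P>0$. The sum capacity is at most $\frac3{11/6+g_0}\cdot\frac P2$, whereas the largest sum rate in $\Or(P)$ is $(\frac{18}{11}-o(1))\frac P2$ as $P\to0$.
\item For $k\ge4$, we have $\Gamma_k(P)>0$ for every $P>0$, and $\liminf_{P\to\infty}\Gamma_k(P)>0$.
\end{enumerate}
\end{cor}

\begin{IEEEproof}
1) Both regions are closed under decreasing the rates, so it suffices to consider a sorted $\Rv$ with $\POL(\Rv)=P$. By~\eqref{eq:OL}, $R_1\ge\frac16\log(1+P)$. For large $P$ and $\epsilon\le1$, let $R_j'=(R_j-\epsilon)^+$. Every term of~\eqref{eq:OL} contains $R_1$, so $1+\POL(\Rv')\le e^{-2\epsilon}(1+P)$. Theorem~\ref{thm:ach} gives
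\[
1+P^*(\Rv')\le\big(1+O(P^{-1/42})\big)e^{-2\epsilon}(1+P).
\]
This is less than $1+P$ when $\epsilon$ is a large enough multiple of $P^{-1/42}$.

2) Both regions are convex and symmetric, so their largest sum rates occur at equal rates. Equation~\eqref{eq:OL} gives $\POL(r,r,r)=2c_0r+O(r^2)$, with $c_0=11/6$. The claim now follows from~\eqref{eq:conv0}.

3) For $q\ge1$, define
\[
\psi_q(r)=q\Big(\frac1{q(q+1)}+\frac{e^{2r}}{(q+1)(q+2)}+\frac{e^{4r}}{(q+2)(q+3)}+\frac{e^{6r}}{q+3}\Big).
\]
This is the moment generating function of a variable with values in $[0,6]$ and mean $2qc_q$. By Hoeffding's lemma,
\begin{equation}\label{eq:hoef}
\log\psi_q(r)\le2qc_qr+\tfrac92r^2.
\end{equation}
Choose $0<r\le g_1/5$ so small that $R_1=\half\log\big((1+P)/\psi_1(r)\big)$ is at least $r$. Then $\Rv=(R_1,r,r,r,0,\ldots,0)$ satisfies $\POL(\Rv)=P$. By~\eqref{eq:hoef},
\[
R_1+r(c_1+g_1)\ge\half\log(1+P)+\half g_1r.
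\]
So $\Rv$ violates~\eqref{eq:convq}, with $q=1$, by at least $\half g_1r$. Changing each rate by at most $\epsilon$ lowers the right side of~\eqref{eq:convq} by at most $(1+c_1+g_1)\epsilon\le3\epsilon$. Hence $\Gamma_k(P)\ge g_1r/6$. For all large $P$ we can take $r=g_1/5$.
\end{IEEEproof}

\begin{remark}
For no $k\ge4$ can $R_{k-2}$ be replaced by $R_{k-3}$ in Theorem~\ref{thm:ach}. To see this, take $q=k-3$, set the last three rates to $r$, and let the first $q$ rates, of total $R_0$, all tend to infinity. Then $1+\POL\sim e^{2R_0}\psi_q(r)/q$. By~\eqref{eq:convq} and~\eqref{eq:hoef}, the ratio $(1+P^*)/(1+\POL)$ has lower limit at least $\exp(2qg_qr-\frac92r^2)$, which exceeds one for small $r$.
\end{remark}

\section{Conclusion}\label{sec:con}

For independent noises of equal variance, we have determined for which $k\ge3$ the OL bound describes the capacity region at high power: it does for $k=3$, and it does not for $k\ge4$. Two receivers with bounded rates can be served asymptotically as efficiently as the bound allows, while three receivers with equal small rates cannot. The bound is not exact even for $k=3$.

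Several questions are not answered here. The exact capacity region for $k\ge3$ is not obtained. For $k=3$, we prove a strict gap only at low power, and we do not know whether the symmetric point of the OL region is unachievable at every power. Finally, we have not optimized the constant $g_q$ or the exponent $1/7$, and we do not expect either to be sharp.

\appendices

\section{Proof of Lemma~\ref{lem:OL}}\label{app:OL}

Let $\bar Y_{jt}$ be the average of the first $j$ outputs at time $t$. Let $\mathcal F_{jt}$ consist of the first $j$ messages and the outputs of the first $j$ receivers before time $t$. Define
\[
a_j=\frac1n\sum_th(\bar Y_{jt}|\mathcal F_{j-1,t}),\qquad b_j=\frac1n\sum_th(\bar Y_{jt}|\mathcal F_{jt}).
\]
The differences among the first $j$ outputs at time $t$ are independent of the messages, the past, and $\bar Y_{jt}$. Fano's inequality and the chain rule thus give
\[
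R_j-o(1)\le\tfrac1nI(M_j;Y_1^n,\ldots,Y_j^n|M_1,\ldots,M_{j-1})\le a_j-b_j.
\]
For $j<k$, the variable $\bar Y_{jt}-\bar Y_{j+1,t}$ is Gaussian with variance $w_j$ and independent of $(\bar Y_{j+1,t},\mathcal F_{jt})$. The conditional entropy power inequality and Jensen's inequality give $e^{2b_j}\ge e^{2a_{j+1}}+2\pi ew_j$. Also $e^{2b_k}\ge2\pi ew_k$ and $e^{2a_1}\le2\pi e(1+P+o(1))$. Chaining these inequalities shows that $1+P$ is at least the right side of~\eqref{eq:OL}.

\section{Proof of Lemma~\ref{lem:dpc}}\label{app:dpc}

We use Poisson codebooks, as in~\cite{AB}, with Costa's scaling $\alpha=Q/(Q+V)$. Assign to each message an independent Poisson process in $\mathbb R^n$, with an expected $n$ points in a ball of radius $\sqrt{nQ}$. The encoder finds the point $c$ of message $J$ that is nearest to $\alpha S$, and sets $U=c-\alpha S$. The law of the process is invariant under translations and rotations, and
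\[
\Pr(|U|^2>nQx)=\exp(-nx^{n/2}),\qquad x>0.
\]
This proves the first claim.

Let $Y=U+S+N+N'$. Then $\alpha Y-c=(\alpha-1)U+\alpha N+\alpha N'$. Since $U$ is isotropic and independent of $N$, we have $\langle U,N\rangle=o(n)$ in probability. Moreover, $(1-\alpha)^2Q+\alpha^2V=\alpha V$. Hence, for every $\epsilon>0$, with probability tending to one,
\[
|\alpha Y-c|\le(1+\epsilon)(1+\tau)\sqrt{n\alpha V}.
\]
The decoder looks for the unique message that has a point within this distance of $\alpha Y$. The processes of the other messages are independent of $Y$. The expected number of their points in this ball is at most
\[
n\,e^{n\rho}\Big(\frac{(1+\epsilon)^2(1+\tau)^2}{1+Q/V}\Big)^{n/2},
\]
which tends to zero for small $\epsilon$.

\end{document}
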